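Claude

*Autonomous unpublished manuscript*

*Technical Report*

# Conformal Prediction from Confounded or Mislabeled Data: A Signed Weighting Approach

**Abstract**

Vovk, Gammerman and Shafer (2005) developed conformal prediction, which uses $n$ exchangeable records to form a set with coverage between $1-\alpha$ and $1-\alpha+1/(n+1)$. Its weighted extension requires a known, nonnegative likelihood ratio. No such ratio is available when labels are noisy or treatment is confounded. The target law can often still be recovered with weights of both signs, as Tchetgen Tchetgen, Michael and Cui (2018) showed for a time-varying instrument. Existing distribution-free calibrations with such weights pay a coverage margin of order $n^{-1/2}$. We show that this margin is unnecessary. A first-passage threshold has coverage at least $1-\alpha$ at every sample size, excess coverage of order $1/n$, and conditional coverage that concentrates at the parametric rate. A variant predicts counterfactual outcomes under unmeasured confounding and is valid at every instrument strength. A further variant keeps finite-sample validity, reduces the excess coverage to $O(n^{-2})$, and attains the semiparametric efficiency bound under label noise.

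## 1 Introduction

Tibshirani et al. (2019) extended conformal prediction to calibration data whose law differs from that of the test point by a known likelihood ratio. Lei and Candès (2021) used this extension to predict counterfactuals in the absence of unmeasured confounding. When the discrepancy is caused by a hidden variable, such as a confounder or a true label, the ratio cannot be computed. Tchetgen Tchetgen, Michael and Cui (2018) met the same obstacle when estimating marginal structural models, and overcame it with weights whose sign depends on an instrument. The contribution of the hidden variable then enters equally with both signs and cancels. Signed weights, however, produce an empirical distribution function that is not monotone, and the rank argument behind conformal prediction fails. To our knowledge it has been open whether the conformal guarantee survives. In this report we show that it does, because the cancellation remains exact at a first-passage threshold, provided each record contributes a single signed score. We obtain thresholds for weights of known scale (Theorem 3) and of unknown scale (Theorem 4). We then show that finite-sample validity costs nothing in asymptotic variance (Theorems 5 and 6).

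The closest earlier work concerns noisy labels. Sesia, Wang and Tong (2025) obtained label-conditional coverage using a margin of order $n^{-1/2}$. Bortolotti et al. (2025) obtained the best marginal guarantee known to us, with a margin of order $B\sqrt{\log K/n}$, where $K$ is the number of classes and $B$ is a norm of the inverse noise matrix. They single out negative weights as the key difference from weighted conformal prediction. Under their assumptions, our excess coverage is $B/(n+1)$ up to an exponentially small term. The influence-function calibration of Yang, Kuchibhotla and Tchetgen Tchetgen (2024) also has coverage error bounds of order $n^{-1/2}$. So, up to logarithms, do general results on nonmonotone losses, unless Lipschitz or stability conditions are added (Angelopoulos, 2026; Aldirawi, Li and Guo, 2026; Prinster et al., 2026). Lee, Dobriban and Tchetgen Tchetgen (2026) recently brought instruments into predictive inference, through a procedure that estimates nuisance functions. Our instrumental variable results concern randomized, possibly time-varying instruments and estimate no such functions.

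Several ingredients are borrowed. The instrumental weights go back to Imbens and Rubin (1997), Abadie (2003) and Wang and Tchetgen Tchetgen (2018), and the label-noise weights to Natarajan et al. (2013) and Patrini et al. (2017). Scanning from the conservative end is the monotonized rule of Angelopoulos et al. (2024), for which they proved an asymptotic guarantee. Lemma 2 below is an exchangeable relative of Wald's identity and of identities for Poisson stopping sets (Zuyev, 1999). Stopped walks of signs also underlie the knockoff filter (Barber and Candès, 2015).

## 2 Notation and definitions

We observe independent and identically distributed calibration records $O_1,\dots,O_n$. An independent test pair $(X^*,Y^*)$ is drawn from a *target law*, and we wish to predict $Y^*$ from $X^*$. A real-valued score $s(x,y)$, large when $y$ is plausible, has been fitted on separate data and is treated as fixed. For $t\in[-\infty,\infty]$, let

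$$C_t(x)=\{y:s(x,y)\ge t\},\qquad F(t)=\Pr\{s(X^*,Y^*)<t\}.$$

For a threshold $\hat t$ computed from the records and any auxiliary randomization, $F(\hat t)$ is the conditional miscoverage. The marginal miscoverage is $\Pr\{Y^*\notin C_{\hat t}(X^*)\}=\mathbb EF(\hat t)$. We fix $\alpha\in(0,1/2]$, write $\mathbb P_n$ for a sample average and $\|\cdot\|_2$ for the $L_2$ norm, and use overbars for histories.

We seek a threshold with three properties:

$$\mathbb EF(\hat t)\le\alpha,\qquad \alpha-\mathbb EF(\hat t)=O(1/n),\qquad \mathbb E\{F(\hat t)-\alpha\}^2=O(1/n).\tag{1}$$

The first must hold for every $n$ and every law in the model. The third rules out thresholds that reach the nominal level by randomizing between sets that are too large and too small.

These properties also control size. Say that *size is smooth* if the expected size of $C_t(X^*)$ is bounded in $t$ and equals $\psi\{F(t)\}$ whenever $F(t)$ is near $\alpha$, with $\psi$ twice continuously differentiable. A Taylor expansion then turns (1) into an excess size of $O(1/n)$. By contrast, a coverage margin of order $n^{-1/2}$ costs order $n^{-1/2}$ in size whenever $\psi'(\alpha)\ne0$.

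## 3 Brief review of conformal prediction under nonnegative weights

Suppose that the records follow the target law and that scores have no ties. Split conformal prediction takes $\hat t$ to be the $k$th smallest calibration score, with $k=\lfloor\alpha(n+1)\rfloor$. The rank of the test score is uniform, so $\mathbb EF(\hat t)=k/(n+1)$, and (1) holds. Weighted conformal prediction replaces counts by sums of likelihood ratios. Its proof reads the normalized ratios as probabilities, so they must be nonnegative. Each of the following models calls for negative weights.

**Model 1. Noisy labels.** The label $Y$ takes values in $\{1,\dots,K\}$, and we observe $(X,\tilde Y)$. The matrix $\Pi_{y\tilde y}=\Pr(\tilde Y=\tilde y\mid Y=y,X)$ does not depend on $X$, and is known and invertible. Put $B=\max_{\tilde y}\sum_y|(\Pi^{-1})_{\tilde yy}|$.

**Model 1.1. Marginal coverage.** The target is the law of $(X,Y)$.

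**Model 1.2. Label-conditional coverage.** The target is the law of $(X,Y)$ given $Y=y$. One threshold is computed for each $y$ of positive probability.

**Model 2. Time-varying treatment with a randomized instrument.** At each time $j=0,\dots,J-1$, a subject has recorded covariates $L(j)$ and unrecorded covariates $U(j)$. The subject then receives a binary instrument $Z(j)$ and takes a binary treatment $A(j)$. We set $X=L(0)$, include $Y$ in $L(J)$, and write $\Omega(j)=(L(j),U(j))$. We suppose that:

(i) given the whole past, $\Omega(j+1)$ is drawn from a kernel $G_j\{\cdot\mid\bar\Omega(j),\bar A(j)\}$ that does not involve the instruments;

(ii) $Z(j)$ is a fair coin toss, independent of the past;

(iii) changing $Z(j)$ from 0 to 1 raises the probability of $A(j)=1$, given the whole past, by an unknown amount $\delta_j\{\bar\Omega(j),\bar A(j-1)\}\ge0$.

The counterfactual law $P_{\bar a}$ is obtained by running the kernels with treatment fixed at $\bar a$. The target is $P_{\bar a}$ reweighted in proportion to $\prod_j\delta_j$, which we assume has positive mean under $P_{\bar a}$. Two cases are of main interest.

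**Model 2.1. Independent compliance type.** Each $\delta_j$ depends only on past treatments, so the target is $P_{\bar a}$ itself. Dependence on finitely many baseline strata is handled by calibrating within strata.

**Model 2.2. Compliers.** There is one period, there are no defiers, and $U(0)$ includes the compliance type. Then $\delta_0$ is the indicator of being a complier, and the target is the counterfactual law among compliers.

**Model 3. Augmented weighting.** The outcome is observed when $R=1$, where $R$ is independent of $Y$ given $X$ and $\pi(X)=\Pr(R=1\mid X)\ge\pi_0>0$ is known. The target is the law of $(X,Y)$. To reduce variance, one uses a working model for the score given $X$, represented by equally weighted points $\hat S_1(X),\dots,\hat S_{K-1}(X)$. The working model may be wrong.

## 4 Conformal prediction with signed weights

### 4.1 A new threshold for weights of known scale

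We use two conditions.

**Assumption (1): Signed representation.** Each record determines scores $S^1,\dots,S^K$ and real weights $w^1,\dots,w^K$ with $\sum_r|w^r|\le1$. For some constant $\kappa>0$, the function $H(t)=\sum_rw^r1\{S^r<t\}$ satisfies

$$\mathbb EH(t)=\kappa F(t)\quad\text{for all }t\in[-\infty,\infty].$$

**Assumption (2): No ties.** The measure $\lambda(I)=\mathbb E\sum_r|w^r|1\{S^r\in I\}$ has no atoms.

Assumption (2) implies that $F$ is continuous. It can be enforced by including an independent continuous variable in $X$ and adding a small multiple of it to every score.

In Model 1, take $S^y=s(X,y)$ and $w^y=(\Pi^{-1})_{\tilde Yy}/B$, so that $\mathbb E(w^y\mid X,Y)=1\{Y=y\}/B$. Using all $K$ terms gives Assumption (1) for Model 1.1, with $\kappa=1/B$. Using only term $y$ gives it for Model 1.2, with unknown $\kappa=\Pr(Y=y)/B$.

In Model 3, put weight $R/\pi(X)$ at $s(X,Y)$ and weight $\{1-R/\pi(X)\}/(K-1)$ at each $\hat S_r(X)$. Multiplying all weights by $\kappa=\pi_0/2$ gives Assumption (1).

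In Model 2, a single score $s(X,Y)$ suffices, with unknown $\kappa$. This follows from a form of the identity of Tchetgen Tchetgen, Michael and Cui (2018), which we prove in the Appendix for completeness.

**Lemma 1.** *In Model 2, let $w=\prod_{j=0}^{J-1}(-1)^{Z(j)+a(j)}1\{A(j)=a(j)\}$. For every bounded measurable $g$,*

$$\mathbb E\{w\,g(X,Y)\}=2^{-J}\,\mathbb E_{\bar a}\Big\{g(X,Y)\prod_j\delta_j\Big\}.$$

We now reduce each record to one signed score. Independently across records, select index $r$ with probability $|w^r|$ and set $(S,W)=(S^r,\operatorname{sign}w^r)$. With the remaining probability, set $(S,W)=(0,0)$. Then

$$\mathbb E[W1\{S<t\}]=\kappa F(t),\qquad \Pr(W\ne0,\,S\in I)=\lambda(I).\tag{2}$$

In Model 2 this step involves no randomization.

To *scan* a sample of such pairs, order those with $W\ne0$ by increasing score and add up their signs. For an integer $k\ge1$, let $\tau_k$ be the score at which the running total first equals $k$, with $\tau_k=\infty$ if it never does. Put $\tau_0=-\infty$. When all signs are positive, $\tau_k$ is the usual order statistic. The next result replaces the rank argument.

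**Lemma 2.** *Let $(S_i,W_i)$, $i=1,\dots,n+1$, be exchangeable, with $W_i\in\{-1,0,1\}$ and almost surely no tied scores among nonzero signs. Compute $\tau_k$ from the first $n$ pairs, and let $\Sigma=\sum_{i=1}^{n+1}W_i$. For every integer $k\ge0$,*

$$k-\mathbb E(k-\Sigma)^+\ \le\ (n+1)\,\mathbb E[W_{n+1}1\{S_{n+1}<\tau_k\}]\ \le\ k.$$

**Proof.** For $k=0$ the middle term vanishes and the claim is immediate. Let $k\ge1$. Write $\tau^{-i}$ for the threshold computed without pair $i$, and $\tau^{\rm all}$ for the threshold computed from all $n+1$ pairs.

If $W_i\ne0$, the events $\{S_i<\tau^{-i}\}$ and $\{S_i\le\tau^{\rm all}\}$ coincide. Each says that the running total does not reach $k$ at any score strictly below $S_i$. Hence

$$\sum_{i=1}^{n+1}W_i1\{S_i<\tau^{-i}\}=\sum_{i=1}^{n+1}W_i1\{S_i\le\tau^{\rm all}\}.$$

The right side equals $k$ if the full scan reaches $k$. Otherwise it equals $\Sigma$, and $\Sigma<k$ because the total moves in unit steps. It therefore lies between $k-(k-\Sigma)^+$ and $k$. By exchangeability, all terms on the left have the same expectation. ∎

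We apply the lemma with pair $n+1$ an additional, hypothetical calibration record. By (2) and independence, the middle term is then $(n+1)\kappa\,\mathbb EF(\tau_k)$. This yields our first main result.

**Theorem 3.** *Suppose that Assumptions (1) and (2) hold with $\kappa$ known. Let $\hat t=\tau_k$ with $k=\lfloor\alpha\kappa(n+1)\rfloor$, and put $\nu=(n+1)\kappa^2$. For every $n\ge1$,*

$$\alpha-\frac1{\kappa(n+1)}-\frac2\nu e^{-\nu/8}\ \le\ \mathbb EF(\hat t)\ \le\ \alpha.$$

*Moreover, $\mathbb E\{F(\hat t)-\alpha\}^2\le9/(n\kappa^2)$, and for all $x>0$,*

$$\Pr\{\kappa|F(\hat t)-\alpha|>x+1/n\}\le4e^{-nx^2/2}.$$

Thus (1) holds uniformly in Models 1.1 and 3. The bounds involve no smoothness condition, and in Model 1.1 they depend on the number of classes only through $B$. For example, if 20% of labels are replaced by uniform draws, then $B\le1.5$. With $n=10{,}000$, the excess coverage is at most $0.00015$. The finite-sample margin of Bortolotti et al. (2025) for this noise model is about $0.009$.

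### 4.2 A new threshold for weights of unknown scale

In Model 2, $\kappa$ measures the strength of the instrument and may be arbitrarily close to zero. Lemma 2 is linear in $k$, so an independent unbiased estimate of the level can replace its true value. The difficulty is that the estimate may be negative, and truncating it at zero biases it upward. A suitable pretest offsets this bias.

Discard the pairs with $W=0$, and let $N$ be the number that remain. If $N=0$, set $\hat t=-\infty$. Otherwise put $M=\lceil N/2\rceil$ and $\gamma=1+\sqrt{2\log(1/\alpha)}$. In the original order of the sample, reserve the first $M-1$ remaining pairs for the scan, and let $V$ be the sum of the signs of the next $M$. Set

$$k=\lfloor\alpha V\rfloor\,1\{V>\gamma\sqrt M\},\qquad\hat t=\tau_k.$$

To state the result, write $p=\Pr(W\ne0)$ and $\theta=\kappa/p$. Neither is used by the procedure.

**Theorem 4.** *Under Assumptions (1) and (2), for every $n$ and every $\kappa>0$,*

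$$\mathbb EF(\hat t)\le\alpha,\qquad\mathbb E\{F(\hat t)-\alpha\}^2\le\frac{300\,p}{n\kappa^2}.$$

*Moreover, whenever $N\ge1$ and $M\theta^2\ge4\gamma^2$,*

$$\mathbb E\{F(\hat t)\mid N\}\ge\alpha-\frac1{M\theta}-e^{-M\theta^2/16}.$$

Since $N$ is binomial with mean $np$, the leading excess coverage $1/(M\theta)$ is about $2/(n\kappa)$. In Model 2, the theorem gives counterfactual prediction sets that are valid in finite samples under unmeasured time-varying confounding, however weak the instrument. In Model 1.2, it gives label-conditional coverage with excess $O(1/n)$, without knowledge of the class frequencies.

### 4.3 A new threshold that uses all the weights

Selecting one score per record and splitting the sample both add variance. We remove this cost by confining the scan to a short interval. Define

$$D(t)=\alpha H(\infty)-H(t),\qquad\text{so that}\qquad|D(t)|\le1,\quad\mathbb ED(t)=\kappa\{\alpha-F(t)\}.$$

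For $n\ge5$, put

$$m=\lfloor n^{3/4}/3\rfloor,\qquad\epsilon=\{(2/m)\log(10n^2/\alpha)\}^{1/2}.$$

Divide the records into three folds of sizes $m$, $n-2m$ and $m$, and proceed as follows.

1. On the first fold, let $k_0=\lfloor\alpha\sum_iW_i-4m\epsilon\rfloor$. If $k_0\le0$, return $\hat t=-\infty$. Otherwise let $t_0=\tau_{k_0}$, which is finite because $k_0\le\sum_iW_i$.
2. Let $\hat D$ be the average of $D(t_0)$ over the second fold, minus $n^{-2}$.
3. Draw $\xi$ uniformly on $(0,1)$, and let $k=\lfloor(m+1)\hat D^++\xi\rfloor$. Scan the third fold using the signs $W1\{S\ge t_0\}$, and return $\hat t=\max(t_0,\tau_k)$.

The procedure does not use $\kappa$. The following condition is needed only for its asymptotic variance.

**Assumption (3): Local regularity.** For some constant $C$ and all $x>0$, the interval $I_x=\{t:|F(t)-\alpha|\le x\}$ satisfies $\lambda(I_x)\le Cx$.

Fix $t^*$ with $F(t^*)=\alpha$, and put $\sigma^2=\operatorname{Var}\{D(t^*)\}/\kappa^2$. Assumption (3) holds if, near $t^*$, the measure $\lambda$ has a bounded density and $F$ has a density bounded away from zero.

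**Theorem 5.** *Suppose that Assumptions (1) and (2) hold.*

*(a) For every $n\ge5$ and every $\kappa>0$, $\mathbb EF(\hat t)\le\alpha$.*

*(b) For each fixed law, $\alpha-\mathbb EF(\hat t)=O(n^{-2})$.*

*(c) If Assumption (3) also holds, then*

$$F(\hat t)-\alpha=\kappa^{-1}\mathbb P_nD(t^*)+r_n,\qquad\mathbb Er_n^2=o(1/n).$$

*In particular, $n\,\mathbb E\{F(\hat t)-\alpha\}^2\to\sigma^2$. If size is smooth, the expected size of $C_{\hat t}(X^*)$ is*

$$\psi(\alpha)+\frac{\psi''(\alpha)\sigma^2}{2n}+o(1/n).$$

The leading term in (c) is the one associated with solving $\mathbb P_nD(t)=0$ on the full sample, with no margin. In Model 3, the theorem combines the variance of augmented weighting with finite-sample validity, whether or not the working model is correct.

## 5 Semiparametric Efficiency

The variance in Theorem 5 is optimal under label noise, and the dependence on instrument strength in Theorem 4 is optimal in order. Both statements apply to all thresholds for the given score, including randomized thresholds and those with no coverage guarantee.

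**Theorem 6.** *(a) In Model 1.1, suppose that Assumptions (2) and (3) hold, that $\sigma^2>0$, and that $\Pr(Y=y\mid X)$ is bounded away from zero for every $y$. Let $P$ be the law of a record. For small $|h|$, the law $dP_h=\{1+hD(t^*)/\kappa\}\,dP$ belongs to the model. Write $F_h$ for its miscoverage function. Every sequence of thresholds satisfies*

$$\lim_{b\to\infty}\ \liminf_{n\to\infty}\ \sup_{|h|\le b/\sqrt n}\ n\,\mathbb E_h\{F_h(\hat t)-\alpha\}^2\ \ge\ \sigma^2,$$

*and the threshold of Section 4.3 attains equality.*

*(b) In Model 2.1, take $J=1$, $a(0)=1$, $s(x,y)=y$ and $\delta_0=\delta\in(0,1]$. For every threshold there is a law in the model, satisfying Assumption (2), such that*

$$\mathbb E\{F(\hat t)-\alpha\}^2\ \ge\ \frac{\alpha^2}{64}\min\Big\{1,\frac1{n\delta^2}\Big\}.$$

In part (b), $\kappa=\delta/2$. For fixed $\alpha$, Theorem 4 therefore attains the minimax order $\min\{1,1/(n\delta^2)\}$ without knowing $\delta$.

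## 6 Final Remarks

Weights of both signs support the guarantee (1), just as direct observation of the target law does. Our results require the weights to be known up to a constant factor. They do not account for estimation of the noise matrix or of the assignment probabilities. If compliance varies in an unknown way with continuous covariates, the guarantee in Model 2 applies to the compliance-weighted population. When a record carries several scores, our calibration is randomized, and we have not determined whether a deterministic, permutation-invariant rule can achieve (1). Finally, the constants in Section 4.3 were chosen to simplify the proof and are conservative in small samples.

## APPENDIX

We first record three facts.

Let $T$ be a constant plus a sum of independent variables whose squared half-ranges add up to at most $v$. If $\mathbb ET\le-d<0$, integrating Hoeffding's inequality gives

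$$\mathbb ET^+\le(v/d)\,e^{-d^2/(2v)}.\tag{A.1}$$

For $m$ independent pairs satisfying (2), let $\Delta=\sup_{t\le\infty}|\mathbb P_m[W1\{S<t\}]-\kappa F(t)|$. The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) states that an empirical distribution function has uniform error above $x$ with probability at most $2e^{-2mx^2}$. Apply it separately to the scores with positive and with negative sign, placing all other scores at $+\infty$. This gives

$$\Pr(\Delta>x)\le4e^{-mx^2/2},\qquad\|\Delta\|_2\le2/\sqrt m.\tag{A.2}$$

If $\tau_k<\infty$, the signs up to and including $\tau_k$ add up to $k$. Continuity of $F$ then gives $|\kappa F(\tau_k)-k/m|\le\Delta$. If $\tau_k=\infty$, then $F(\tau_k)=1$ and $\kappa-\Delta\le\mathbb P_mW<k/m$. In both cases,

$$\kappa|F(\tau_k)-\alpha|\le\Delta+|k/m-\alpha\kappa|.\tag{A.3}$$

**Proof of Lemma 1.** Let $w_j$ be the $j$th factor of $w$. By (ii) and (iii), its conditional mean given everything that precedes $Z(j)$ is $\delta_j/2$, for either value of $a(j)$. Put $v_J=g(X,Y)$, and define recursively

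$$v_j\{\bar\Omega(j)\}=\tfrac12\,\delta_j\{\bar\Omega(j),\bar a(j-1)\}\int v_{j+1}\{\bar\Omega(j),\omega\}\,G_j\{d\omega\mid\bar\Omega(j),\bar a(j)\}.$$

The product $w_0\cdots w_j$ vanishes unless $\bar A(j)=\bar a(j)$. Integrating first over $\Omega(j+1)$, using (i), and then over $(Z(j),A(j))$ gives

$$\mathbb E(w_0\cdots w_j\,v_{j+1})=\mathbb E(w_0\cdots w_{j-1}\,v_j).$$

Hence $\mathbb E(wg)=\mathbb Ev_0$, which is the stated expression. ∎

**Proof of Theorem 3.** Lemma 2 and (2) give

$$k-\mathbb E(k-\Sigma)^+\le\kappa(n+1)\,\mathbb EF(\hat t)\le k.$$

Since $\mathbb E(k-\Sigma)\le-\kappa(n+1)/2$, (A.1) gives $\mathbb E(k-\Sigma)^+\le(2/\kappa)e^{-\nu/8}$. The first claim follows from $\alpha\kappa(n+1)-1<k\le\alpha\kappa(n+1)$. Also $|k/n-\alpha\kappa|\le1/n$, so (A.3) gives $\kappa|F(\hat t)-\alpha|\le\Delta+1/n$. The other claims now follow from (A.2). ∎

**Proof of Theorem 4.** Condition on which records have nonzero signs, and suppose that $N\ge1$. The retained pairs are independent and satisfy (2) with $\theta$ in place of $\kappa$. Write $c=\gamma\sqrt M$. Because $k$ is independent of the scanned pairs, Lemma 2 gives

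$$\mathbb Ek-\mathbb E(k-\Sigma)^+\le M\theta\,\mathbb EF(\hat t)\le\mathbb Ek\le\alpha\,\mathbb E[V1\{V>c\}],\tag{A.4}$$

where $\Sigma$ is an independent copy of $V$.

*Validity.* Put $\theta_0=M^{-1/2}$. If $\theta\le\theta_0$, then $\mathbb EV\le\sqrt M$, and Hoeffding's inequality gives $\Pr(V>c)\le\alpha$. Since $F(\hat t)=0$ unless $V>c$, validity follows in this case.

Suppose that $\theta>\theta_0$, and let $f(x)=x1\{x\le c\}$. As $\mathbb EV=M\theta$, it suffices by (A.4) to show that $\mathbb E_\theta f(V)\ge0$. This is clear if $\theta=1$, so let $\theta<1$.

At $\theta_0$, we have $\mathbb E_{\theta_0}V=\sqrt M$, $\mathbb E_{\theta_0}V^2=2M-1$ and $\Pr_{\theta_0}(V>c)\le\alpha\le1/2$. By the Cauchy–Schwarz inequality, $\mathbb E_{\theta_0}[V1\{V>c\}]\le\sqrt M$. Thus $\mathbb E_{\theta_0}f(V)\ge0$.

The likelihood ratio of $V$ under $\theta$ against $\theta_0$ has the form $c_1c_2^V$, with $c_1>0$ and $c_2>1$. Since $f(x)c_2^x\ge f(x)$ for every $x$,

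$$\mathbb E_\theta f(V)=c_1\mathbb E_{\theta_0}\{f(V)c_2^V\}\ge c_1\mathbb E_{\theta_0}f(V)\ge0.$$

*Excess coverage.* Let $\nu=M\theta^2\ge4\gamma^2$. Then $c\le M\theta/2$ and $\nu>16$. Hoeffding's inequality gives $\Pr(V\le c)\le e^{-\nu/8}$, so

$$\mathbb Ek\ge\alpha M\theta-1-\alpha c\Pr(V\le c)\ge\alpha M\theta-1-\tfrac14M\theta e^{-\nu/8}.$$

Also $(k-\Sigma)^+\le(\alpha V-\Sigma)^++(-\Sigma)^+$. Apply (A.1) to the first term with $(v,d)=(2M,M\theta/2)$, and to the second with $(v,d)=(M,M\theta)$. This gives $\mathbb E(k-\Sigma)^+\le(5/\theta)e^{-\nu/16}$. Substituting in (A.4) and using $1/4+5/\nu<1$ proves the last claim of the theorem.

*Mean squared error.* Let $m=M-1\ge1$. Treating $V>c$ and $V\le c$ separately shows that

$$|k-\alpha\theta m|\le1+\alpha c+\alpha|V-M\theta|.$$

For $\alpha\le1/2$ we have $\alpha\gamma\le1.1$. Hence (A.2) and (A.3) give

$$\theta m\,\|F(\hat t)-\alpha\|_2\le2\sqrt m+1+1.6\sqrt M\le5\sqrt M.$$

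Since $m\ge M/2$, the conditional mean squared error is at most $100/(M\theta^2)$, and so at most $300/\{(N+1)\theta^2\}$. The last bound is trivial when $N\le2$. Finally, $\mathbb E\{1/(N+1)\}\le1/(np)$ for binomial $N$. ∎

**Proof of Theorem 5.** Put $q=e^{-m\epsilon^2/2}=\alpha/(10n^2)$, and note that $n^{-2}\le1/m\le\epsilon$. Let $\Delta_1$ and $\Delta_3$ be the deviations in (A.2) for the first and third folds. Let $e(t)$ be the second-fold average of $D(t)$ minus its mean. Define

$$\mathcal A=\{k_0\ge1\},\qquad\mathcal G=\mathcal A\cap\{\Delta_1\le\epsilon\}\cap\{|e(t_0)|\le\epsilon\}.$$

The second fold has at least $m$ records. By (A.2) and Hoeffding's inequality, $\Pr(\mathcal A\setminus\mathcal G)\le6q$.

On $\mathcal A\cap\{\Delta_1\le\epsilon\}$, we have $|\kappa F(t_0)-k_0/m|\le\epsilon$. The definition of $k_0$ then gives

$$2\epsilon\le\kappa\{\alpha-F(t_0)\}\le7\epsilon.\tag{A.5}$$

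Since $\hat D=\kappa\{\alpha-F(t_0)\}+e(t_0)-n^{-2}$, it follows that on $\mathcal G$,

$$0\le\hat D\le8\epsilon,\qquad k\le17m\epsilon.\tag{A.6}$$

On $\mathcal A$, put $T=\kappa F(t_0)+\hat D$. Its conditional mean given the first fold is $\kappa\alpha-n^{-2}$.

Let $\mathcal F$ be the $\sigma$-field generated by the first two folds and their auxiliary randomization. Then $\mathbb E(k\mid\mathcal F)=(m+1)\hat D^+$. Apply Lemma 2 to the signs $W1\{S\ge t_0\}$, conditionally on $\mathcal F$ and $\xi$, and then average over $\xi$. On $\mathcal A$, this gives

$$T-\frac{\mathbb E\{(k-\Sigma)^+\mid\mathcal F\}}{m+1}\ \le\ \kappa\,\mathbb E\{F(\hat t)\mid\mathcal F\}\ \le\ T+\hat D^-.\tag{A.7}$$

Here $\hat D^-=\max(-\hat D,0)$, and $\Sigma$ is a sum of $m+1$ such signs, with conditional mean $(m+1)\kappa\{1-F(t_0)\}$.

*(a)* The quantity $\hat D^-$ vanishes on $\mathcal G$ and never exceeds $3/2$. Hence $\mathbb E(\hat D^-1_{\mathcal A})\le9q\le\alpha n^{-2}$. Since $F(\hat t)=0$ off $\mathcal A$, (A.7) gives

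$$\kappa\,\mathbb EF(\hat t)\le(\kappa\alpha-n^{-2})\Pr(\mathcal A)+\alpha n^{-2}.$$

If $\Pr(\mathcal A)\ge\alpha$, the right side is at most $\kappa\alpha$. Otherwise $\mathbb EF(\hat t)\le\Pr(\mathcal A)<\alpha$.

*(b)* For large $n$, $\Delta_1\le\epsilon$ implies $k_0\ge1$, so $\Pr(\mathcal G^c)\le6q$. On $\mathcal G$, (A.5) and (A.6) show that $k-\Sigma$ has mean at most $-(m+1)\kappa/4$ given $\mathcal F$ and $\xi$, once $n$ is large. By (A.1), the fraction in (A.7) is then exponentially small in $m$. As $T$ is bounded,

$$\kappa\,\mathbb EF(\hat t)\ge\mathbb E(T1_{\mathcal G})-O(n^{-2})=\mathbb E(T1_{\mathcal A})-O(n^{-2})=\kappa\alpha-O(n^{-2}).$$

*(c)* Let $\mathcal H=\mathcal G\cap\{\Delta_3\le\epsilon\}$. For large $n$, $\Pr(\mathcal H^c)\le10q\le n^{-2}$. Since $r_n$ is bounded, it suffices to work on $\mathcal H$.

On $\mathcal H$, the final total of the third scan is at least $m(\kappa/2-2\epsilon)$. This exceeds $k$ for large $n$, so the scan reaches $k$. Thus, almost surely,

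$$k/m=\kappa\{F(\hat t)-F(t_0)\}+e',\tag{A.8}$$

where $e'$ is the centered third-fold average of $W1\{S\in I\}$, evaluated at $I=[t_0,\hat t]$. We have $|e'|\le2\epsilon$. By (A.5), (A.6) and (A.8), both $t_0$ and $\hat t$ lie in the nonrandom interval $I^*=I_{19\epsilon/\kappa}$. Assumption (3) gives $\lambda(I^*)=O(\epsilon)$.

Combining (A.8) with the definition of $k$ yields

$$\kappa\{F(\hat t)-\alpha\}=e(t^*)+\{e(t_0)-e(t^*)\}-e'+O(1/m),$$

where the last term is uniformly bounded by a constant multiple of $1/m$. Its square is $O(n^{-3/2})$. We treat the other three terms in turn.

First, $e(t^*)-\mathbb P_nD(t^*)$ has mean zero and variance at most $1/(n-2m)-1/n=o(1/n)$.

Second, condition on the first fold. If $t_0\in I^*$, then

$$|D(t_0)-D(t^*)|\le\sum_r|w^r|1\{S^r\in I^*\}\le1.$$

Hence $e(t_0)-e(t^*)$ has conditional second moment at most $\lambda(I^*)/(n-2m)=o(1/n)$.

Third, $|e'|$ is at most twice the supremum of the absolute centered averages over initial segments of $I^*$. By symmetrization (van der Vaart and Wellner, 1996, Lemma 2.3.1), the second moment of this supremum is at most four times that of its Rademacher version. Given the data, the Rademacher version is a maximum of partial sums of independent centered terms. Doob's $L_2$ inequality bounds its second moment by $4\lambda(I^*)/m$. Therefore

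$$\mathbb E(e'^2\,1_{\mathcal H})\le64\lambda(I^*)/m=O(n^{-9/8}\sqrt{\log n})=o(1/n).$$

This proves the expansion. For the size, expand $\psi$ to second order on $\mathcal H$, where $|F(\hat t)-\alpha|\le19\epsilon/\kappa\to0$. The linear term has expectation $O(n^{-2})$ by (b), and $\mathcal H^c$ contributes $O(n^{-2})$. ∎

**Proof of Theorem 6.** *(a)* Put $g=D(t^*)/\kappa$. This function of $(X,\tilde Y)$ is bounded, with mean zero and variance $\sigma^2$. Relative to the original law of $X$, define a joint density for $(X,Y)$ by

$$\sum_{\tilde y}\Pr(\tilde Y=\tilde y\mid X=x)\{1+hg(x,\tilde y)\}(\Pi^{-1})_{\tilde yy}=\Pr(Y=y\mid X=x)+O(h).$$

It is nonnegative for small $|h|$, and it integrates to one because the rows of $\Pi^{-1}$ sum to one. Passing it through $\Pi$ gives $P_h$. Thus $P_h$ belongs to the model, and the Fisher information for $h$ at zero is $\sigma^2$.

From $\mathbb E_hD(t)=\kappa\{\alpha-F_h(t)\}$, we obtain

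$$F_h(t)-\alpha=F(t)-\alpha-h\zeta(t),\qquad\zeta(t)=\mathbb E\{gD(t)\}/\kappa.$$

Here $\zeta(t^*)=\sigma^2$, and Assumption (3) gives $|\zeta(t)-\sigma^2|\le C'|F(t)-\alpha|$ with $C'=C/\kappa^2$.

Within this submodel $F$ is a fixed function, so $\hat h=\{F(\hat t)-\alpha\}/\sigma^2$ is an estimator of $h$. The preceding relations imply that, under $P_h$,

$$\|F_h(\hat t)-\alpha\|_2\ge\sigma^2\{(1-C'|h|)\,\|\hat h-h\|_2-C'h^2\}.$$

The local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11) states that, for any estimator,

$$\lim_{b\to\infty}\liminf_{n\to\infty}\sup_{|h|\le b/\sqrt n}n\,\mathbb E_h(\hat h-h)^2\ge1/\sigma^2.$$

The lower bound follows.

For attainment, note that the proof of Theorem 5(c) uses Assumption (3) only through $\lambda(I^*)=O(\epsilon)$. Its other bounds depend only on $n$, $\alpha$ and $\kappa$. Uniformly over $|h|\le b/\sqrt n$, for large $n$ we have $\lambda_h\le2\lambda$ and $\sup_t|F_h(t)-F(t)|\le|h|/\kappa^2=o(\epsilon)$. The expansion therefore holds uniformly. Any solution $t_h^*$ of $F_h(t)=\alpha$ lies in $I_{|h|/\kappa^2}$, so $\operatorname{Var}_h\{D(t_h^*)\}/\kappa^2\to\sigma^2$ uniformly as well.

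*(b)* Put $h=\min\{1/2,\,1/(4\delta\sqrt n)\}$, and define densities $f_\pm(y)=1\pm h\operatorname{sign}(1/2-y)$ on $[0,1]$. Let $U$ be a fair binary variable, and let

$$\Pr(A=1\mid Z,U)=(1-\delta)U+\delta Z.$$

Set the untreated outcome to zero. Let the treated outcome be uniform on $[0,1]$ when $U=1$, and have density $2f_\pm-1\ge0$ when $U=0$. Both laws belong to Model 2.1 and satisfy Assumption (2). Their target densities are $f_\pm$.

The two observed laws differ only on $\{Z=1,A=1\}$. There the joint densities are $\{(1-\delta)/2+\delta f_\pm\}/2$, which are at least $1/4$. Their chi-squared divergence is thus at most $4\delta^2h^2\le1/(4n)$. The Kullback–Leibler divergence between the $n$-sample laws is then at most $1/4$. By Pinsker's inequality, their total variation distance is below $1/2$.

If $\hat t\le\alpha$, then $F_-(\hat t)\le(1-h)\alpha$. If $\hat t>\alpha$, then $F_+(\hat t)\ge(1+h)\alpha$. The two mean squared errors therefore add up to at least

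$$\alpha^2h^2\{{\Pr}_-(\hat t\le\alpha)+{\Pr}_+(\hat t>\alpha)\}\ge\alpha^2h^2/2.$$

One of them is at least $\alpha^2h^2/4$, which implies the claim. ∎

## References

Abadie, A. (2003). Semiparametric instrumental variable estimation of treatment response models. *J. Econometrics* 113.

Aldirawi, T., Li, Y. and Guo, W. (2026). Conformal risk control under non-monotone losses: theory and finite-sample guarantees. arXiv:2604.01502.

Angelopoulos, A. N. (2026). Conformal risk control for non-monotonic losses. arXiv:2602.20151.

Angelopoulos, A. N., Bates, S., Fisch, A., Lei, L. and Schuster, T. (2024). Conformal risk control. *ICLR*.

Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43.

Bortolotti, T., Wang, Y. X. R., Tong, X., Menafoglio, A., Vantini, S. and Sesia, M. (2025). Noise-adaptive conformal classification with marginal coverage. arXiv:2501.18060.

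Imbens, G. W. and Rubin, D. B. (1997). Estimating outcome distributions for compliers in instrumental variables models. *Rev. Econ. Stud.* 64.

Lee, Y., Dobriban, E. and Tchetgen Tchetgen, E. (2026). Distribution-free predictive inference with instrumental variables. arXiv:2610.35605.

Lei, L. and Candès, E. J. (2021). Conformal inference of counterfactuals and individual treatment effects. *J. R. Stat. Soc. B* 83.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18.

Natarajan, N., Dhillon, I., Ravikumar, P. and Tewari, A. (2013). Learning with noisy labels. *NeurIPS*.

Patrini, G., Rozza, A., Menon, A. K., Nock, R. and Qu, L. (2017). Making deep neural networks robust to label noise: a loss correction approach. *CVPR*.

Prinster, D., Fannjiang, C., Park, J. W., Cho, K., Liu, A., Saria, S. and Stanton, S. (2026). Conformal policy control. arXiv:2603.02196.

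Sesia, M., Wang, Y. X. R. and Tong, X. (2025). Adaptive conformal classification with noisy labels. *J. R. Stat. Soc. B* 87.

Tchetgen Tchetgen, E. J., Michael, H. and Cui, Y. (2018). Marginal structural models for time-varying endogenous treatments: a time-varying instrumental variable approach. arXiv:1809.05422.

Tibshirani, R. J., Barber, R. F., Candès, E. J. and Ramdas, A. (2019). Conformal prediction under covariate shift. *NeurIPS*.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Vovk, V., Gammerman, A. and Shafer, G. (2005). *Algorithmic Learning in a Random World*. Springer.

Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. *J. R. Stat. Soc. B* 80.

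Yang, Y., Kuchibhotla, A. K. and Tchetgen Tchetgen, E. (2024). Doubly robust calibration of prediction sets under covariate shift. *J. R. Stat. Soc. B* 86.

Zuyev, S. (1999). Stopping sets: gamma-type results and hitting properties. *Adv. Appl. Probab.* 31.
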